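\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sK}{\mathcal K}
\newcommand{\sC}{\mathcal C}
\newcommand{\sU}{\mathcal U}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Fano manifolds with big tangent bundle: one-dimensional varieties of minimal rational tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\neq\PP^1$ be a Fano manifold of Picard number one whose variety of minimal rational tangents has dimension at most one and contains no line. We prove that $T_X$ is big if and only if $X$ is the quintic del Pezzo threefold, the quadric threefold, a Mukai fivefold of genus $9$ or $10$, or a maximal odd biisotropic Grassmannian. The zero-dimensional case is a theorem of H\"oring and Liu.
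\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Positivity of the tangent bundle is expected to single out very special Fano manifolds. Bigness is a weak form of positivity: it holds for rational homogeneous spaces, but also for many non-homogeneous manifolds \cite{Liu23}. In Picard number one it is natural to order the classification problem by the dimension of the variety of minimal rational tangents (VMRT) $\sC_x$ at a general point. H\"oring and Liu \cite[Thm.1.1]{HL23} settled dimension zero: if $\dim X\geq 2$, the bundle $T_X$ is big and $X$ contains a rational curve with trivial normal bundle, then $X$ is the quintic del Pezzo threefold $V_5$. In positive dimension the classification results known to us either concern explicit classes of manifolds \cite{HLS22,SZ25} or assume more than bigness \cite{FL24}.

We extend the theorem of H\"oring and Liu to the next case. Denote by $X_r\subset \Gr(r,2r+1)$ the variety of subspaces that are isotropic for a general pencil of skew forms. This is the odd biisotropic Grassmannian $\mathrm{S}_2\!\Gr(r,2r+1)$ of \cite{Kuz26}. It has dimension $2r$, and $X_2$ is the quintic del Pezzo fourfold.

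\begin{theorem}\label{main}
Let $X$ be a Fano manifold of Picard number one and dimension at least two. Assume that $X$ has a family of minimal rational curves whose VMRT at a general point has dimension at most one and contains no line. Then $T_X$ is big if and only if $X$ is one of the following:
\begin{enumerate}
\item the quintic del Pezzo threefold $V_5$;
\item the quadric threefold $Q^3$;
\item the five-dimensional adjoint variety of $G_2$;
\item a smooth hyperplane section of the Lagrangian Grassmannian $\mathrm{LG}(3,6)$;
\item the variety $X_r$, for some $r\geq 2$.
\end{enumerate}
\end{theorem}

The bigness of these tangent bundles follows from \cite{HLS22,Liu23}; the new statement is the converse. We do not assume that $\sC_x$ is irreducible, smooth or linearly non-degenerate, nor that $X$ is covered by lines. It turns out that $\sC_x$ is a rational normal curve in the cases (2)--(5), of degree $2$, $3$, $4$ and $2r-1$ respectively. In contrast with \cite{HL23} the dimension of $X$ is unbounded: from dimension six on, there is exactly one solution in every even dimension and none in odd dimension. For comparison, if $T_X$ is nef and $\dim\sC_x=1$, then $X$ is $\PP^2$ or as in (2) or (3), by Mok and Hwang \cite{Mok02,Hwa06}.

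Shao and Zhong proved that Mukai fivefolds of Picard number one and genus at most six do not have big tangent bundle \cite[Prop.1.8]{SZ25}. We settle the remaining genera.

\begin{corollary}\label{cor-mukai}
A Fano fivefold of Picard number one and index three has big tangent bundle if and only if its genus is $9$ or $10$.
\end{corollary}

We also obtain a complement to \cite[Cor.1.3]{HL23}, which excludes index one.

\begin{corollary}\label{cor-index}
Let $X$ be a Fano manifold of Picard number one, dimension at least two and index at most three. Assume that $T_X$ is big and that the VMRT of some family of minimal rational curves is not dual defective. Then $X$ appears in Theorem \ref{main}, or these curves have degree two with respect to the ample generator of $\operatorname{Pic}X$.
\end{corollary}

The hypothesis that $\sC_x$ contains no line says exactly that it is not dual defective. We do not treat the case where $\sC_x$ is a union of lines, which occurs for $\PP^2$ and for the six-dimensional variety of reductions \cite{IM05}.

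\subsection{Strategy of proof of Theorem \ref{main}}

As in \cite{HLS22,HL23,FL24}, bigness enters through the class of the total dual VMRT. Let $l$ be a general minimal rational curve. For $x\in l$, project $\sC_x$ from its tangent line at $[l]$. These projections all lie in one projective space, and bigness forces their duals to be constant or to move in a linear pencil (Section \ref{s-dual}). If $\sC_x$ is irreducible, a moving projection forces $\dim X=5$ (Section \ref{s-small}).

If the projection is constant, two general curves through $x$ lie on a quadric surface. This defines a parallel transport of the VMRT. A Bianchi identity, in the spirit of Hwang's work on isotrivial VMRTs \cite{Hwa10}, shows that the transport is flat. We deduce that an open subset of $X$ is a quotient of an affine space by a group of dimension at most one. We then construct morphisms $(\PP^1)^k\to X$ and count the deformations of their diagonals. This determines the VMRT, and finally $X$ (Section \ref{s-flat}).

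Reducible VMRTs are excluded in Section \ref{s-red}. As in \cite{Hwa17,HL23}, the Picard number is used there through a component of the preimage of $l$ in a finite cover that is not birational to $l$.

\section{Notation and basic facts}

We work over $\C$ and follow \cite{Kol96} for rational curves. We write $\bP(E)$ for the space of lines in $E$. For $Z\subset\bP(E)$ we denote by $\hat Z$ its cone and by $\check Z$ its dual variety. Throughout, $X$ is a Fano manifold of dimension $n\geq2$ with $\operatorname{Pic}X=\mathbb ZA$ and $A$ ample. The bundle $T_X$ is big if and only if $H^0(S^aT_X\otimes A^{-b})\neq0$ for some $a,b>0$ \cite[Lemma 2.3]{HLS22}.

Let $\sK$ be a family of minimal rational curves, with universal family $q\colon\sU\to\sK$ and evaluation $e\colon\sU\to X$. For general $x$ the fibre $\sK_x=e^{-1}(x)$ is smooth and projective, its members are free, and the tangent map $\sK_x\to\sC_x\subset\bP(T_{X,x})$ is the normalisation \cite{Keb02,HM04}. A general member of $\sK$ avoids any given subset of codimension two and meets any given reduced divisor transversally. The next lemma is standard, cf. \cite{Hwa01,Hwa17}.

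\begin{lemma}\label{l-picard}
\begin{enumerate}
\item Let $X'\to X$ be finite of degree at least two, with $X'$ a normal variety. If $f\colon\PP^1\to X$ is a general member of $\sK$, some component of $X'\times_X\PP^1$ has degree at least two over $\PP^1$.
\item A foliation containing $\hat\sC_x$ for general $x$ is equal to $T_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $X$ is simply connected, there is a branch divisor, and $f$ meets it transversally in general points. (2) By the Bott connection, the normal sheaf of the foliation has degree zero on $f$. Its determinant is thus trivial. But $X$ has no non-zero holomorphic form of positive degree.
\end{proof}

\begin{lemma}\label{l-contract}
Let $\varphi\colon Z\dashrightarrow X$ be a rational map from a projective manifold, and let $\ell\subset Z$ be a smooth curve with $\varphi^*A\cdot\ell=1$. If $\ell$ meets the indeterminacy locus and is not contained in it, then $\varphi$ contracts $\ell$.
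\end{lemma}

\begin{proof}
Let $\mu A$ be very ample. The system $\varphi^*|\mu A|$ has a base point on $\ell$. Hence the induced morphism $\ell\to X$ has $\mu A$-degree less than $\mu$, that is, zero.
\end{proof}

\begin{lemma}[cf. {\cite[Thm.3.4]{FL24}}]\label{l-Phi}
Assume that $T_X$ is big and $\check\sC_x$ is a hypersurface. There is $\Phi\in H^0(S^aT_X\otimes A^{-b})$ with $b>0$ such that $\Phi_x$ is a reduced equation of $\check\sC_x$ for general $x$. Moreover $\Phi(\xi)=0$ for all non-constant $f\colon\PP^1\to X$ and all $\xi\in H^0(f^*\Omega_X)$.
\end{lemma}

\begin{proof}
By bigness there is a section $\Phi$ with $b>0$ whose zero divisor in $\bP(\Omega_X)$ is prime. Then $\Phi(\xi)$ is a section of a negative line bundle, hence zero. If $f$ is a general member of $\sK_x$, the values $\xi(x)$ are the hyperplanes tangent to $\sC_x$ at $[f]$ \cite[Prop.2.3]{Hwa01}. So the zero divisor is the total dual VMRT.
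\end{proof}

We will use four known facts on projective curves.

\begin{theorem}\label{curves}
Let $C\subset\bP(V)$ be an irreducible non-degenerate curve, and $N=\dim V$.
\begin{enumerate}
\item The tangent planes of $\hat C$ at $k$ general points span a space of dimension $\min(2k,N)$. Equivalently, the sum map $\hat C^k\to V$ has this generic rank.
\item If $N\geq5$, the projection of $C$ from a general tangent line is birational onto its image.
\item If $N\geq4$ and the normalisation of $C$ is unramified, a general tangent line meets $C$ in only one point.
\item If $N=2k$ and a general point of $\bP(V)$ lies on only one $k$-secant $(k-1)$-plane, then $C$ is a rational normal curve.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[Sect.1]{CR06}. Statement (3) is due to Kaji \cite{Kaj86}, and (4) to Catalano-Johnson \cite{CJ01}, see also \cite{CR06}. We also use Bertini's theorem in the following form: singular points of the general member of a pencil are base points. In particular, multiple factors of the general member are fixed.

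\section{The model varieties}

\subsection{Odd biisotropic Grassmannians}\label{ss-Xr}

Let $R_k$ be the space of polynomials in $s$ of degree at most $k$, also seen as binary forms. On $E=R_{r-1}\oplus R_r^*$ consider the skew forms
\[
\omega_g\big((p,\phi),(\tilde p,\tilde\phi)\big)=\phi(g\tilde p)-\tilde\phi(gp),\qquad g\in R_1 .
\]
For $g\neq0$ they have rank $2r$, so by Kronecker's normal form this is the general pencil \cite[Sect.2]{Kuz26}. By Bertini and adjunction, $X_r\subset\Gr(r,E)$ is smooth of pure dimension $2r$ and $-K_{X_r}=\sO(3)$. The evaluation functionals $\mathrm{ev}_s$ form a rational normal curve $C_r\subset\bP(R_{2r-1}^*)$.

\begin{lemma}\label{l-Xr}
The variety $X_r$ is irreducible with Picard group generated by $\sO(1)$. It is an $SL_2\ltimes R_{2r-1}^*$-equivariant compactification of $R_{2r-1}^*$, with VMRT $C_r$. Its tangent bundle is big.
\end{lemma}

\begin{proof}
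The graph of a map $R_{r-1}\to R_r^*$ is biisotropic if and only if the map is $p\mapsto c(p\,\cdot)$ for some $c\in R_{2r-1}^*$, i.e. a Hankel matrix. This gives the equivariant open embedding. The Hankel matrices of rank one form $\hat C_r$, which describes the lines through a point of this open set.

Let $U\in X_r$ with $k=\dim(U\cap R_r^*)<r$, and let $U_0$ be its image in $R_{r-1}$. As $U\cap R_r^*$ annihilates $R_1U_0$, we have $\dim R_1U_0\leq\dim U_0+1$. This forces $U_0=gR_{r-1-k}$ for a binary form $g$ of degree $k$, and $U\cap R_r^*=(gR_{r-k})^\perp$. Given $g$, the space $U$ corresponds to a Hankel map $R_{r-1-k}\to R_{r-k}^*$. So these $U$ form an irreducible set of dimension $2r-k$, and the same is clear for $k=r$. Hence $X_r$ is irreducible and has only one boundary divisor. Its Picard group is thus cyclic, and is generated by $\sO(1)$ because $X_r$ contains lines. Finally, smooth projective equivariant compactifications of vector groups have big tangent bundle \cite[Thm.1.2]{Liu23}.
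\end{proof}

\subsection{Mukai fivefolds}

A Fano fivefold of Picard number one and index three has genus at most $10$. In genus $7,8,9,10$ it is a transversal linear section of the spinor tenfold, of $\Gr(2,6)$, of $\mathrm{LG}(3,6)$ and of the adjoint variety of $G_2$ respectively \cite{Muk89,Mel99}. Its VMRT is then a smooth curve section of $\Gr(2,5)$, of $\PP^1\times\PP^3$, of the Veronese surface, or the twisted cubic. So it is an elliptic quintic in genus $7$ and a rational normal quartic in genus $8$ and $9$. The fivefold of genus $9$ is unique and compactifies the symmetric space $SL_3/SO_3$. The tangent bundle is big in genus $9$ and $10$ \cite[Thm.1.2]{Liu23}, and not big in genus at most $6$ \cite[Prop.1.8]{SZ25}.

\begin{lemma}\label{l-genus8}
In genus $8$ the tangent bundle is not big.
\end{lemma}

\begin{proof}
Let $X\subset\Gr(2,E)$ be defined by a net $\Lambda$ of skew forms on $E=\C^6$. By smoothness, no plane $P\in X$ lies in the kernel of a non-zero $\omega\in\Lambda$. Hence these forms have rank at least four and the Pfaffian cubic is smooth. For $0\ne u\in E$ let $u^\perp$ be its orthogonal for $\Lambda$. As the cubic contains no line, $\dim u^\perp\leq4$. Equality holds when $u\in\ker\omega$ for some $\omega\neq0$, so on a surface in $\bP(E)$.

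For $x=[P]\in X$ and $u\in P$, contraction with $u$ gives $\phi_u\colon E/P\to\Lambda^*$. Let $w(u)$ be its vector of maximal minors. Then $v(u)=(u\wedge\cdot)\otimes w(u)\in T_{X,x}\otimes A^{-2}$ is a quartic in $u$, and parametrises $\sC_x$ for general $x$. The discriminant of the binary quartic $\xi(v)$ takes values in $(\det P^*)^{12}\otimes A^{-12}=\sO_X$. It defines $\Delta\in H^0(S^6T_X)$.

If $T_X$ is big, Lemma \ref{l-Phi} shows that $\Delta/\Phi$ is a non-zero section of $A^b$. So $\Delta_x=0$ for $x$ in a divisor. For such $x$, by Bertini, $w$ has a double zero $u$. Writing $P=\langle u,u'\rangle$, this means that $u\in\ker\omega$ for some $\omega\neq0$ and that $\phi_{u'}\colon\ker\phi_u\to\operatorname{coker}\phi_u$ is zero, i.e. $\omega(u',u^\perp)=0$. For fixed $u$ this cannot hold for all $u'\in u^\perp$. Indeed $u^\perp$ would be maximal isotropic for $\omega$, so it would contain $\ker\omega$, giving $\ker\omega\in X$. Thus these planes $P$ depend on at most three parameters, a contradiction.
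\end{proof}

\begin{lemma}\label{l-isotropy}
Let $Y$ be as in Theorem \ref{main}(2)--(5) and let $y\in Y$ be general. Apart from the contact hyperplane in case (3), no proper non-zero subspace of $T_{Y,y}$ is invariant under the vector fields on $Y$ vanishing at $y$.
\end{lemma}

\begin{proof}
In the cases (2), (4) and (5), the isotropy algebra contains an $\mathfrak{sl}_2$ acting irreducibly. In case (3), the isotropy representation is a non-split extension of a character by the irreducible contact hyperplane.
\end{proof}

\section{Dual variety of minimal rational tangents}\label{s-dual}

Until the end of Section \ref{s-red} we make the following assumption.

\begin{assumption}\label{ass}
The bundle $T_X$ is big, and $\sC_x$ is a curve containing no line. In particular $-K_X\cdot l=3$ for $[l]\in\sK$.
\end{assumption}

\subsection{Big tangent bundle}

\begin{lemma}\label{l-standard}
For general $x$, every member $f$ of $\sK_x$ satisfies $f^*T_X\simeq\sO(2)\oplus\sO(1)\oplus\sO^{n-2}$. In particular the tangent map is unramified.
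\end{lemma}

\begin{proof}
As $f$ is free, the only other possibility is $\sO(3)\oplus\sO^{n-1}$. By Lemma \ref{l-Phi}, the form $\Phi_x$ would then vanish on a hyperplane. But the dual of a curve is not a hyperplane. The last claim is \cite[Prop.1.4]{Hwa01}.
\end{proof}

Let $f\colon\PP^1\to X$ parametrise a general member $l$. We denote by $T^+\subset f^*T_X$ the positive part, and write $f^*T_X/T^+=M_l\otimes\sO$ with $M_l$ a vector space. The fibre of $T^+$ is the affine tangent plane of the VMRT at $[l]$.

\begin{proposition}\label{p-psi}
We have $A\cdot l=1$. There is a non-zero polynomial $\psi(t,\xi)$ on $\C\times M_l^*$, homogeneous in $\xi$ and of degree at most one in $t$, with the following property. For general $t$, if the hyperplane $\xi$ is tangent to $\sK_{f(t)}$ at a point other than $[l]$, then $\psi(t,\xi)=0$.
\end{proposition}

\begin{proof}
By biduality, if $\xi$ is tangent to $\sK_x$ at a point, the gradient of $\Phi_x$ at $\xi$ is proportional to the corresponding vector of $T_{X,x}$. It is non-zero for a general tangent hyperplane. So for $\xi\in M_l^*$ the gradient at $f(t)$ is $\psi(t,\xi)f'(t)$, where
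\[
0\neq\psi\in H^0(T_{\PP^1}\otimes f^*A^{-b})\otimes S^{a-1}M_l .
\]
Thus $bA\cdot l\leq2$, as in \cite[Thm.3.4]{FL24}. Since $A\cdot l$ divides $3$, it is one, and $\psi$ has degree at most $2-b\leq1$ in $t$. If $\xi$ has a second point of tangency, the gradient is proportional to two independent vectors, hence zero.
\end{proof}

Thus $-K_X=3A$ and $\sK$ is projective. We call its members \emph{lines}.

\subsection{Tangential projections}

Choose a local function $s$ on $\sK$ which restricts to a coordinate on $\sK_x$ at $[l]$. Then $\sU$ is locally $X\times\C$, and the fibres of $q$ are tangent to a family $v=v(s)$ of local vector fields on $X$. Denoting derivatives in $s$ by primes, we have $T^+=\langle v,v'\rangle$. For a local vector field $w$, let $\bar w$ be the $M_l$-valued function that it induces along $l$. Then
\begin{equation}\label{bott}
v(\bar w)=\overline{[v,w]}.
\end{equation}
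Indeed, by the Leibniz rule we may assume $[v,w]=0$. Then $w$ is an infinitesimal deformation of the line $l$, so it extends to a section of the normal bundle and $\bar w$ is constant. Applying \eqref{bott} to $v'$ and differentiating in $s$, we get
\begin{equation}\label{char}
[v,v']\in\langle v,v'\rangle,\qquad [v,v'']\in\langle v,v',v''\rangle .
\end{equation}
In particular the point $o=[\bar v'']\in\bP(M_l)$ is constant along $l$.

A \emph{general pair} $(x,l_1,l_2)$ is a general point of a component of $\sU\times_X\sU$ dominating $X$. We write $s_i$, $v_i$, $T_i^+$ for the objects attached to $l_i$. Let $f$ parametrise $l_1$, with $f(0)=x$. The component of $\sC_x$ containing $[l_2]$ continues analytically to a component of $\sC_{f(t)}$. Let $\Gamma_t\subset\bP(M_{l_1})$ be its projection. If $\Gamma_t$ is a curve, \eqref{bott} shows that it is independent of $t$ if and only if
\begin{equation}\label{commute}
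[v_1,v_2]\in T_1^++T_2^+ .
\end{equation}

\begin{lemma}\label{l-pencil}
Assume that $\Gamma_t$ is a non-linear curve which moves with $t$. Then the union of the duals of $\Gamma_t$ and of its conjugates under analytic continuation in $t$ is the general member of a pencil $F_0+tF_1$ without fixed components. Every other component of $\{\psi(t,\cdot)=0\}$ is independent of $t$.
\end{lemma}

\begin{proof}
By Proposition \ref{p-psi}, the hypersurfaces $\check\Gamma_t$ sweep out the zero set of an irreducible factor of $\psi$ that involves $t$. But $\psi$ has degree at most one in $t$.
\end{proof}

\subsection{Quadric surfaces}

\begin{proposition}\label{p-quadric}
Let $(x,l_1,l_2)$ be a general pair satisfying \eqref{commute}. Assume that $\Gamma_t$ is a non-linear curve, and likewise with $l_1$ and $l_2$ exchanged. Then there is a morphism $\varphi\colon\PP^1\times\PP^1\to X$ with $\varphi(0,0)=x$ such that $\varphi(\cdot,0)$ and $\varphi(0,\cdot)$ parametrise $l_1$ and $l_2$.
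\end{proposition}

\begin{proof}
Non-linearity means that $T_1^+\cap T_2^+=0$ and $v_i''\notin T_1^++T_2^+$. In the local coordinates $(x,s_1,s_2)$ write
\[
[v_1,v_2]=\alpha_1v_1-\alpha_2v_2+\beta_1v_1'-\beta_2v_2',
\]
and set $\tilde v_1=v_1+\beta_2\partial_{s_2}$ and $\tilde v_2=v_2+\beta_1\partial_{s_1}$. Then
\[
[\tilde v_1,\tilde v_2]=\alpha_1\tilde v_1-\alpha_2\tilde v_2+\rho_1\partial_{s_1}+\rho_2\partial_{s_2}
\]
for some functions $\rho_i$. Let $\mathcal E$ be the distribution spanned by the $\partial_{s_i},v_i,v_i'$. Differentiating the first relation in $s_2$ gives $[v_1,v_2']+\beta_2v_2''\in\mathcal E$. With \eqref{char} this shows that $\tilde v_1$ preserves $\mathcal E$. So does $\tilde v_2$, and hence so does $\rho_1\partial_{s_1}+\rho_2\partial_{s_2}$. Thus $\rho_iv_i''\in T_1^++T_2^+$, and $\rho_i=0$.

Therefore $\langle\tilde v_1,\tilde v_2\rangle$ is integrable. A leaf maps to a germ of surface in $X$ which is doubly ruled by lines. As $\tilde v_1(\bar v_2)=-\alpha_2\bar v_2$, the lines of the second ruling have the same image in $\bP(M_{l_1})$. They belong to an algebraic curve in $\sK$, so the germ lies in an algebraic surface. Let $S$ be its resolution. We may assume that $x$ is general in $S$.

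The curves $l_i\subset S$ are free. They do not deform in $S$ with $x$ fixed, as $\sC_x$ contains no line. So $K_S\cdot l_i=-2$ and $l_i^2=2p_a(l_i)$. The Hodge index theorem gives $l_i^2\leq1$. Hence the $l_i$ are fibres of two distinct $\PP^1$-fibrations, and $2(l_1\cdot l_2)A^2\leq4$. If $l_1\cdot l_2=2$, then $A^2=1$ and $2A\equiv l_1+l_2$, so $A^2+K_S\cdot A=-1$ is odd, which is absurd.

We thus get a birational morphism $S\to\PP^1\times\PP^1$, and $A\equiv l_1+l_2-E$ with $E$ exceptional. Suppose $E\neq0$. Then $E^2=-1$ and, $A$ being nef, $E$ is the total preimage of a point. So $S\to X$ factors through $\PP^2$ with $A$ pulling back to $\sO(1)$, and $\sC_x$ contains a line. Hence $E=0$, and $S\to X$ factors through $\PP^1\times\PP^1$.
\end{proof}

\section{Irreducible VMRT: the cases of small dimension}\label{s-small}

In this section $\sC_x$ is irreducible. Let $D\subset T_X$ be the distribution that it spans, $m\geq3$ its rank, and $\omega\colon\wedge^2D\to T_X/D$ the Lie bracket. By Lemma \ref{l-picard}, if $\omega=0$ then $m=n$. The first argument follows the method of Hwang and Mok \cite[Sect.2]{Hwa01}, \cite{Mok02}.

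\begin{proposition}\label{p-small}
If $m\leq4$, then $X$ is $Q^3$, $X_2$ or the adjoint variety of $G_2$.
\end{proposition}

\begin{proof}
Suppose $\omega=0$. As the index is three, $X$ is $Q^3$ or a del Pezzo fourfold. Del Pezzo manifolds of degree at most four do not have big tangent bundle \cite[Thm.1.7]{SZ25}, so the fourfold is $X_2$.

Suppose $\omega\neq0$. By \eqref{char} we have $\omega(v,v')=0$. A non-zero decomposable form $\alpha\wedge\beta$ on $D$ cannot vanish on all $v\wedge v'$, since $\alpha(v)/\beta(v)$ would be constant. For $m=3$ all forms are decomposable, and for $m=4$ every pencil contains a decomposable form. So $m=4$, and $\omega$ is non-degenerate with values in a line $D_2/D$. For $z\in D_2$, the Jacobi identity shows that $\lambda=[z,\cdot]\colon D\to T_X/D_2$ satisfies $\omega\wedge\lambda=0$. Thus $\lambda=0$, the distribution $D_2$ is integrable, and $n=5$.

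Let $\theta\in H^0(\Omega_X\otimes A^j)$ define $D$ and have no divisorial zeros; then $j\geq1$. Along a general line, $T_{\sU/\sK}=\sO(2)$ and $T_{\sU/X}=\sO(-1)$. So $v\wedge v'\wedge v''\wedge v'''$ gives a non-zero map $\sO(2)^{\otimes4}\otimes\sO(-1)^{\otimes6}\to f^*\det D=\sO(3-j)$, and $j=1$. Now $\theta\wedge(d\theta)^2$ is a non-zero section of $K_X+3A=0$, so $\theta$ is a contact form. By Druel \cite{Dru98}, a contact Fano fivefold of Picard number one is $\PP^5$ or the adjoint variety of $G_2$.
\end{proof}

\begin{proposition}\label{p-moving}
If $m\geq5$, then $m=n$. If moreover $\Gamma_t$ moves, then $n=5$ and $\sK_x$ is rational.
\end{proposition}

\begin{proof}
If $\Gamma_t$ is constant, then $\omega=0$ by \eqref{commute}. Assume that it moves. It spans a space of dimension $m-3\geq2$, so Lemma \ref{l-pencil} gives $\check\Gamma_t=\{F_0+tF_1=0\}$.

\emph{Step 1: $m=5$.} Otherwise $\Gamma_t$ is not planar. The hyperplanes containing an osculating plane form an irreducible variety of codimension two along which $\check\Gamma_t$ is singular. It is a component of the base locus, hence is fixed. Its dual is the tangent surface of $\Gamma_t$, which determines $\Gamma_t$. This is a contradiction.

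\emph{Step 2: $n=5$.} The curve $\Gamma_t$ has an ordinary branch through the fixed point $o$, with tangent line $\langle\bar v'',\bar v'''\rangle$. So the restriction of $F_0+tF_1$ to $o^\perp$ vanishes doubly along $\langle\bar v'',\bar v'''\rangle^\perp$. By Bertini this tangent line is fixed. By \eqref{bott} and \eqref{char} we get $\omega(v,v^{(j)})=0$ for $j\leq3$, and therefore
\[
\omega(v(s_1),v(s_2))=\tfrac1{24}(s_2-s_1)^4\,\omega(v,v^{(4)})(s_1)+O((s_2-s_1)^5).
\]
The left-hand side is antisymmetric, so its order along the diagonal is not even. Hence $\omega(v,v^{(4)})=0$. As $v,\dots,v^{(4)}$ span $D$, we get $\omega(v,\cdot)=0$ for all $s$, and $\omega=0$.

\emph{Step 3: $\sK_x$ is rational.} Let $g$ be its genus. Let $\gamma\colon\sK_{f(t)}\to\PP^2$ be the projection, which is birational onto $\Gamma_t$ by Theorem \ref{curves}(2), and let $\check\gamma$ be its Gauss map. Denote their degrees by $d$ and $\check d$. Near a point $p$ we can write $\gamma=(1,u^i+\cdots,u^{i+j}+\cdots)$. Call $p$ special if $(i,j)\neq(1,1)$. We claim that, for general $t$, both $\gamma(p)$ and $\check\gamma(p)$ are independent of $t$ if $p$ is special.

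If $j\geq2$, the branch of $\check\Gamma_t$ at $\check\gamma(p)$ is singular, so $\check\gamma(p)$ is a base point. The tangent line $\gamma(p)^\perp$ of the branch is a multiple factor in the pencil of tangent cones, so it is fixed too. If $i\geq2$, the line $\gamma(p)^\perp$ is contained in $\{\psi(t,\cdot)=0\}$ by Proposition \ref{p-psi}. It is fixed by Lemma \ref{l-pencil}. The restriction of $F_0+tF_1$ to it has a multiple root at $\check\gamma(p)$, which is thus fixed. This proves the claim.

The normal velocity $\langle\partial_t\gamma,\check\gamma\rangle$ is a non-zero section of a line bundle of degree $d+\check d$. At a special point the claim gives $\partial_t\gamma=(0,O(u^i),O(u^{i+j}))$, while $\check\gamma=(O(u^{i+j}),O(u^j),1)$. So the section vanishes there to order at least $i+j$. The Pl\"ucker formulas give $\sum(i+j-2)=d+\check d+4g-4$. If there are $k$ special points, we obtain $4g-4+2k\leq0$. For $g\geq1$ this forces $g=1$ and $k=0$, and then $d+\check d=0$, which is absurd.
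\end{proof}

\section{Irreducible VMRT: constant tangential projection}\label{s-flat}

In this section $\sC_x$ is irreducible and non-degenerate, and $\Gamma=\Gamma_t$ is constant. We assume that $n\geq6$, or that $n=5$ and $\sK_x$ is not rational. We prove that $X\simeq X_r$ for some $r$.

\subsection{Transport along lines}

Let $\hat\sK_x\to\sK_x$ be the $\C^*$-bundle of the pull-back of $\sO(-1)$. By Lemma \ref{l-standard} it is immersed in $T_{X,x}$. Let $f$ parametrise a general line $l$, with $x=f(0)$ general. By Theorem \ref{curves}(2),(3), for general $t$ the projection $\sK_{f(t)}\to\Gamma$ is the normalisation, and the linear system defining it has base divisor $2[l]$. The point $[l]$ is mapped to the fixed point $o$. Hence there is a unique isomorphism $\hat\sK_x\to\hat\sK_{f(t)}$ commuting with the maps to $M_l$. We call it the \emph{transport}, and denote by $\sigma_u(t)\in T_{X,f(t)}$ the image of $u\in\hat\sK_x$.

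\begin{proposition}\label{p-transport}
\begin{enumerate}
\item Every $\sigma_u$ extends to a section of $f^*T_X$. For general $u$ it equals $\partial_2\varphi(\cdot,0)$, where $\varphi$ is as in Proposition \ref{p-quadric} and $\partial_2\varphi(0,0)=u$.
\item For a suitable coordinate $t$ and $u$ over $[l]$, the vector $\sigma_u(t)$ is a constant multiple of $f'(t)$. For $t\neq\infty$, the vectors $\sigma_u(t)$, $u\in\hat\sK_x$, are non-zero and span $T_{X,f(t)}$.
\item There is a divisor $B\in|A|$, independent of $l$, with $f^{-1}(B)=\{\infty\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The section $\partial_2\varphi(\cdot,0)$ is tangent to lines and has constant image in $M_l$, so it is $\sigma_u$. Evaluation at three points is injective on $H^0(f^*T_X)$. Hence $u\mapsto\sigma_u\in H^0(f^*T_X)$ extends holomorphically to all $u$.

(2) Expand $\sigma=\sigma_0+s\sigma_1+s^2\sigma_2+\cdots$ along a local section of $\hat\sK_x$ at $[l]$. Then $\sigma_0\in H^0(T_{\PP^1})$, the class $\bar\sigma_1$ is a section of $T^+/T_{\PP^1}=\sO(1)$, and the image $\bar\sigma_2\in M_l$ is non-zero. The second fundamental form of the tangent map along $l$ is $2\bar\sigma_2\sigma_0/\bar\sigma_1^2$. By the splitting type of $f^*T_X$, the map $e$ is smooth and the tangent map is a fibrewise immersion along all of $q^{-1}([l])$. So this form is a regular section of $\mathcal Hom(\sO(-1)^{\otimes2},M_l\otimes\sO(-2))$, hence is constant. Thus $\sigma_0$ has a double zero, which we place at $\infty$.

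For $u$ not over $[l]$, the image of $\sigma_u$ in $M_l$ is non-zero, and these images span $M_l$. For $t\neq\infty$, the vectors $\sigma_0(t)$ and $\sigma_1(t)$ span $T^+$. This proves (2).

(3) Let $d=\deg\sC_x$. The total VMRT is flat over $X$ outside a set of codimension two, so its fibres over $l$ are curves of degree $d$. The fibre over $f(t)$ contains the curve traced by the $\sigma_u(t)$, which is birational to $\Gamma$. By (2), this curve has degree $d$ if $t\neq\infty$, and smaller degree if $t=\infty$. Consider the constructible set of points where the fibre is not supported on an irreducible curve of degree $d$. A general line meets it exactly at $t=\infty$. By transversality, the divisorial part $B$ of its closure satisfies $B\cdot l=1$.
\end{proof}

Short chains of general lines from $x$ fill a neighbourhood of $x$. So the general $\hat\sK_x$ is isomorphic to a fixed $\C^*$-bundle $\hat K\to K$. Let $G$ be the group of bundle automorphisms of $\hat K$, allowed to act on $K$, and $\mathfrak g$ its Lie algebra. If $K$ is not rational, $\mathfrak g$ consists of scalars. The isomorphisms $p\colon\hat K\to\hat\sK_x$ form a principal $G$-bundle $\sP$ over an open subset of $X$. For general $u\in\hat K$, transport $p$ along the line $f$ with $f'(0)=p(u)$ and $f(\infty)\in B$. By Proposition \ref{p-transport}(2) this defines a rational action of $\C$ on $\sP$. Let $\theta_u$ be its vector field. The group $G$ permutes the $\theta_u$.

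\begin{lemma}\label{l-flat}
The vector fields $\theta_u$ commute.
\end{lemma}

\begin{proof}
For local coordinates $x^j$ on $X$ we have $\theta_ux^j=p(u)^j$. By Proposition \ref{p-transport}(1), we get $\theta_{u_1}\theta_{u_2}x^j=\partial_1\partial_2\varphi^j(0,0)$, which is symmetric in $u_1,u_2$. So $[\theta_{u_1},\theta_{u_2}]$ is vertical, given by a function $\eta_{12}$ with values in $\mathfrak g$. For any vertical field $\eta$,
\begin{equation}\label{vertical}
[\eta,\theta_u]\ \text{ projects to }\ dp(\eta u)\in T_{X,x},
\end{equation}
where $\eta u\in T_{\hat K,u}$ is the infinitesimal action. The Jacobi identity now gives
\[
dp(\eta_{12}u_3)+dp(\eta_{23}u_1)+dp(\eta_{31}u_2)=0 .
\]
If $n\geq6$, the terms lie in three general tangent planes of $\hat\sC_x$, which are independent. If $K$ is not rational, they are multiples of the independent vectors $p(u_i)$. In both cases $\eta_{12}u_3=0$ for general $u_3$, so $\eta_{12}=0$.
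\end{proof}

\subsection{An affine space over $X$}

Given a curve $C\subset\bP(V)$, a \emph{$C$-line} is a map $t\mapsto z+tv$ with $z\in V$ and $0\neq v\in\hat C$.

\begin{proposition}\label{p-affine}
There are a vector space $V$ of dimension $N$, an irreducible non-degenerate curve $C\subset\bP(V)$ and a dominant morphism $\pi\colon V\to X\setminus B$ which sends a general $C$-line to a parametrisation of a general line. Moreover one of the following holds.
\begin{enumerate}
\item[(a)] $N=n$.
\item[(b)] $N=n+1$, $V=R_{N-1}^*$, and $C$ is the curve of evaluation functionals. The fibres of $\pi$ are tangent to the vector field $h(z)=h_0z+\mathrm{ev}_0$, where $h_0z=z\circ\partial_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} The $\theta_u$ span a foliation. Let $V$ be its fibre at a general point $p_0$, and choose general $u_1,\dots,u_N$ giving a basis. Composing their flows, we obtain a rational map $V\dashrightarrow\sP$ which identifies the germ of $V$ at $0$ with the leaf. By Lemma \ref{l-flat}, each $\theta_u$ becomes a constant vector $v_u$. Let $C$ be the curve traced by the $[v_u]$, and $\pi\colon V\dashrightarrow X$ the induced map. For general $z$, the map $d\pi_z$ sends $C$ birationally onto $\sC_{\pi(z)}$, and $C$-lines go to lines.

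A regular function on $X\setminus B$ pulls back to a rational function which is polynomial on general $C$-lines. As $C$ spans, every hypersurface of $V$ meets the general $C$-line, so the pull-back is a polynomial. Thus $\pi$ is a morphism to the affine variety $X\setminus B$. Along a general $C$-line, $d\pi(v_u)$ is given by the transport. By Proposition \ref{p-transport}(2), the map $\pi$ is therefore smooth in codimension one.

\emph{Step 2: the group.} Let $H$ be the identity component of the group of affine transformations of $V$ that leave $\pi$ invariant and whose linear part preserves $C$. Let $\eta\in\mathfrak g$ be tangent to the leaf at $p_0$. Its flow preserves the foliation, hence the leaf. It permutes the constant fields $v_u$, so it belongs to $H$. These $\eta$ span $\ker d\pi_0$, so the general $H$-orbit has dimension $N-n$.

Let $X'$ be the normalisation of $X$ in $\C(V)^H$. Using $C$-lines, a general line lifts to $X'$ through every point over a general $x$. So $X'=X$ by Lemma \ref{l-picard}. An invariant polynomial has no pole on a general line except at $\infty$. Hence
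\[
\C[X\setminus B]=\C[V]^H .
\]
If an element of $\operatorname{Lie}H$ acts trivially on $C$, it is of the form $z\mapsto\lambda z+c$. We have $\lambda=0$, because there are non-constant invariants. Then it is a vertical field along the leaf commuting with all $\theta_u$, so it is zero by \eqref{vertical}. If $H$ is trivial, we are in case (a). Otherwise the linear group $H$ has a dense orbit on $C$, so $C$ is rational and $\operatorname{Lie}H\subset\mathfrak{sl}_2$.

\emph{Step 3: a non-trivial $H$ has no fixed point.} Suppose that it fixes a point, which we take as origin. The ring $\C[V]^H$ is then graded and regular. So it is a polynomial ring in homogeneous elements $g_1,\dots,g_n$. At most one of them is linear, since the ratio of two would be a non-constant invariant function on $C$. Thus the coefficients of $dg_1\wedge\dots\wedge dg_n$ have degree at least $n-1\geq4$. By Step 1 they have no common factor. On the other hand this form is proportional to the contraction of the volume form with $N-n\leq3$ linear vector fields. This is a contradiction.

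\emph{Step 4: normal form.} By Step 3, a non-trivial $H$ is not reductive. So it is $\mathbb G_a$ or a non-abelian group $\mathbb G_a\rtimes\mathbb G_m$. Let $h(z)=h_0z+c$ generate $\mathbb G_a$. The non-degenerate curve $C$ is the closure of an orbit $\exp(sh_0)[v]$, so $v$ is a cyclic vector for the nilpotent map $h_0$. The field $h$ has no zero, since $H$ would fix a point of its zero set. So $c\notin\operatorname{im}h_0$. After moving the origin and rescaling $v$ we have $c=v$, and $\mathrm{ev}_s\mapsto\exp(sh_0)v$ gives the description in (b).

If $H$ contains a torus, take one of its fixed points as origin. The torus acts on $h$ with a weight $w\neq0$, and on the basis $h_0^i(h(0))$ with the weights $(i+1)w$. Then all invariants are constant, which is absurd. Thus $H=\mathbb G_a$ and $N=n+1$.
\end{proof}

\subsection{Products of lines}

\begin{lemma}\label{l-cube}
Let $2k-1\leq N$, and let $z\in V$ and $v_1,\dots,v_k\in\hat C$ be general. Then $\pi(z+\sum t_iv_i)$ extends to a morphism $\varphi_k\colon Z_k=(\PP^1)^k\to X$, and $\varphi_k^*B=\sum D_i$, where $D_i=\{t_i=\infty\}$.
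\end{lemma}

\begin{proof}
The formula for $\varphi_k^*B$ holds for the rational map, since general coordinate lines map to general lines. The case $k=1$ is clear. Assume that $\varphi_k$ is a morphism and $2k<N$. Let $\langle v_i,v_i'\rangle$ be the tangent plane of $\hat C$ at $v_i$; in case (b) we take $v_i'=h_0v_i$. Choose a complement $W\ni v_{k+1}$ to the direct sum of these $k$ planes, independently of $z$. Set
\[
\sT=\bigoplus_{i=1}^k\big(\sO(2D_i)v_i\oplus\sO(D_i)v_i'\big)\oplus (W\otimes\sO_{Z_k}).
\]
Consider the morphism $\PP^1\to X$ given by a general $C$-line. Differentiating it with respect to the base point, the direction and the parametrisation, we see that $d\pi$ maps constant vectors, $t_iv_i'$ and $t_i^2v_i$ to sections that are regular at $t_i=\infty$. So $d\pi\colon\sT\to\varphi_k^*T_X$ is regular in codimension one, hence everywhere. Both bundles have determinant $\sO(3,\dots,3)$.

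We claim that $d\pi(v_{k+1})$ vanishes nowhere. In case (a) this is clear, as $d\pi$ is an isomorphism. In case (b), the restriction $h=h(z)+\sum t_iv_i'$ is a section of $\sT$. Its components along $v_1$ and $v_1'$ are $\alpha$ and $\beta+t_1$ for some constants $\alpha,\beta$. The vectors $h(z)$, $z\in V$, span $V$, so $\alpha\neq0$ for general $z$. As sections of $\sO(2D_1)$ and $\sO(D_1)$, these components have no common zero. So $h$ and $v_{k+1}$ are everywhere independent. Now $\wedge^nd\pi$ is a non-zero section of $\wedge^n\sT^*\otimes\det\sT=\sT$ which is proportional to $h$, hence is a constant multiple of $h$. Thus $\ker d\pi=\C h$ at every point, and the claim follows.

Let $\mu A$ be very ample. Its sections pull back to sections of $\sO(\mu,\dots,\mu)$ on $Z_k\times\PP^1$. Their restrictions to $Z_k\times\{0\}$ define $\varphi_k$ and have no common zero. So $\varphi_{k+1}$ is a morphism near $Z_k\times\{0\}$, and by the claim it contracts no curve $\{y\}\times\PP^1$. By Lemma \ref{l-contract} it is a morphism.
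\end{proof}

\begin{proposition}\label{p-rnc}
The integer $N$ is even, and $C$ is a rational normal curve.
\end{proposition}

\begin{proof}
Set $r=\lceil N/2\rceil$. A general $w\in V$ is a sum $v_1+\dots+v_r$ of general points of $\hat C$. For general $z$, the curve $\gamma(\lambda)=\pi(z+\lambda w)$ is the restriction of $\varphi_r$ to the diagonal, so it has degree $r$. The sections of a very ample $\mu A$ thus give polynomials on $V$ of degree at most $\mu r$, and $\gamma(\infty)$ is given by their terms of degree $\mu r$ evaluated at $w$. So $y(w)=\gamma(\infty)$ does not depend on $z$, and defines a rational map $y\colon V\dashrightarrow X$. Let $F=\ker dy_w$. As $y(\sum t_iv_i)=\varphi_r(\infty,\dots,\infty)$ for $t_i$ near $1$, we have $v_1,\dots,v_r\in F$.

Varying $z$ gives sections of $\gamma^*T_X$ that vanish at $\infty$ and span the fibre at $0$. So $\gamma^*T_X$ is ample, and $h^0(\gamma^*T_X(-2))=3r-n$. Each $w'\in F$ gives a section $\lambda\,d\pi_{z+\lambda w}(w')$ vanishing at $0$ and $\infty$. It is non-zero if $w'\neq0$, because in case (b) the direction of $h(z+\lambda w)$ varies with $\lambda$. Therefore
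\[
\dim F\leq 3r-n .
\]
Suppose $N=2r-1$. Then the decomposition $w=\sum v_i$ moves in a one-parameter family. As the $v_i$ are independent, some $[v_i]$ moves. So $F$ contains $\hat C$, and $F=V$. The inequality becomes $2n\leq N+3\leq n+4$, contradicting $n\geq5$.

Thus $N=2r$. In case (b) there is nothing more to prove. In case (a) we have $\dim F\leq r$, so every $r$-secant space through $w$ is equal to $F$. We conclude by Theorem \ref{curves}(4).
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{p-Xr}
We have $X\simeq X_r$, where $N=2r$.
\end{proposition}

\begin{proof}
Identify $(V,C)$ with $(R_{2r-1}^*,C_r)$, and consider $\pi\colon X_r\dashrightarrow X$. The $C$-lines are lines of $X_r$, so $\pi^*A=\sO(1)$ and $\pi^*K_X=K_{X_r}$. Let $Z$ be the indeterminacy locus, and let $\mathcal L$ be the closure of the family of $C$-lines. Any two points of $V$ are joined by a chain of at most $N$ members of $\mathcal L$. By properness the same holds in $X_r$. So if $Z\neq\emptyset$, some member of $\mathcal L$ passes through a point of $Z$ without being contained in $Z$. The universal family of $\mathcal L$ is irreducible of dimension $N+1$, so this member deforms with the point fixed. By Lemma \ref{l-contract}, the map $\pi$ then contracts infinitely many lines.

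In case (a), the Jacobian of $\pi$ is a non-zero constant on $X_r\setminus Z$, so no line is contracted. Thus $Z=\emptyset$, and $\pi$ is \'etale, hence an isomorphism.

In case (b), we have $Z\neq\emptyset$, because $X_r$ has Picard number one and $\dim X<\dim X_r$. With the notation of Subsection \ref{ss-Xr}, the field $h$ is induced by the endomorphism
\[
(p,\phi)\longmapsto\big(-\partial_sp,\ \phi\circ\partial_s+p(0)\,\mathrm{ev}_0\big)
\]
of $E$. It is nilpotent with cyclic vector $(s^{r-1},0)$, so it has exactly one invariant subspace in each dimension. Thus $h$ has at most one zero and at most one invariant line on $X_r$. On $X_r\setminus Z$, the tensor $\wedge^nd\pi$ is a non-zero vector field proportional to $h$, hence a constant multiple of $h$. So every contracted line is invariant under $h$, a contradiction.
\end{proof}

\begin{theorem}\label{t-irred}
Under Assumption \ref{ass}, if $\sC_x$ is irreducible, then $X$ is as in Theorem \ref{main}(2)--(5).
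\end{theorem}

\begin{proof}
By Propositions \ref{p-small} and \ref{p-moving} we may assume $m=n\geq5$. If $n=5$ and $\sK_x$ is rational, then $X$ has genus $9$, by Lemma \ref{l-genus8} and the discussion preceding it. Otherwise $\Gamma_t$ is constant by Proposition \ref{p-moving}, and Proposition \ref{p-Xr} applies.
\end{proof}

\section{Irreducibility of the VMRT}\label{s-red}

We return to Assumption \ref{ass}. Let $\sU\xrightarrow{e'}X'\to X$ be the Stein factorisation of $e$. Via $e'$ we see $\sK$ as a proper family of curves on $X'$. Its general chain-equivalence class $Y$ is a fibre of an almost holomorphic fibration \cite[IV.4.16]{Kol96}.

\begin{lemma}\label{l-leaf}
The map $X'\to X$ is \'etale along $Y$, and $Y$ is as in Theorem \ref{main}(2)--(5).
\end{lemma}

\begin{proof}
Let $R\subset X'$ be the non-\'etale locus. If $u\in\sU$ lies on a free line, then $e$ is smooth at $u$. So the normal variety $X'$ has a local section over $X$ through $e'(u)$, and $e'(u)\notin R$.

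Now let $e'(u)\in R$. The germ of $\sU\times_XX'$ at $(u,e'(u))$ is cut out by $n$ equations in a normal germ of dimension $2n+1$. By Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2}, it is not disconnected by a subset of dimension less than $n$. The graph of $e'$ is one of its components. There are others, since the local degree of $X'\to X$ is at least two, and they meet the graph only over $R$. Hence $e'^{-1}(R)$ has pure codimension one. As it does not dominate $\sK$, it is a union of fibres of $q$. So $R$ is a union of equivalence classes, and $Y\cap R=\emptyset$.

Thus $Y$ is smooth, and is immersed in $X$ with trivial normal bundle. It is chain connected by an irreducible unsplit family, so it is Fano of Picard number one \cite[IV.3.13.3]{Kol96}. Its VMRT is a component of $\sC_x$. The bundle $S^aT_X|_Y$ is filtered by sums of copies of bundles $S^iT_Y$. So $\Phi|_Y\neq0$ gives a non-zero section of some $S^iT_Y\otimes A^{-b}$, and $T_Y$ is big. We conclude by Theorem \ref{t-irred}.
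\end{proof}

Let $x\in X$ be general, with preimages $x_i\in X'$. Let $Y_i$ be the class of $x_i$, let $T_i\subset T_{X,x}$ be its tangent space, let $\sC^i\subset\bP(T_i)$ be the corresponding component of $\sC_x$, and let $D_i\subset T_i$ be the span of $\sC^i$.

\begin{lemma}\label{l-disjoint}
For $i\neq j$ we have $T_i\cap T_j=0$.
\end{lemma}

\begin{proof}
Near $x$ the $T_i$ define foliations, and so does $T_i\cap T_j$. Let $Z$ be the reduced connected component of $Y_i\times_XY_j$ through $(x_i,x_j)$. A vector field on $Y_i$ vanishing at $x_i$ induces a section over $Z$ of the trivial normal bundle of $Y_j$. This section has a zero, so it vanishes, and the field is tangent to $Z$. Hence $T_i\cap T_j$ is invariant under such fields. A contact distribution is not integrable, so Lemma \ref{l-isotropy} gives $T_i\cap T_j=0$ or $T_i=T_j$. In the second case $\sC^i=\sC^j$, because the lines through a general point of $Y_i$ form an irreducible family. This contradicts the birationality of the tangent map.
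\end{proof}

\begin{proposition}\label{p-irred}
The curve $\sC_x$ is irreducible.
\end{proposition}

\begin{proof}
Assume the contrary. Let $l_1$ be a general line in $\sC^1$, parametrised by $f$. For $i\geq2$, let $\Gamma^i\subset\bP(M_{l_1})$ be the projection of $\sC^i$, and $\Pi_i\subset M_{l_1}$ its span. By Lemma \ref{l-disjoint}, the projection $D_i\to\Pi_i$ is an isomorphism, and $\dim(\Pi_i\cap\Pi_j)\leq2$ for $i\neq j$. In particular the $\Gamma^i$ are non-linear and distinct.

By Lemma \ref{l-picard}, some component $\tilde l_1$ of $X'\times_X\PP^1$ has degree at least two. Say $x_2,x_3\in\tilde l_1$. If $\Gamma^2$ were constant along $l_1$, the lines $\varphi(t,\cdot)$ of Proposition \ref{p-quadric} would define a section of $\tilde l_1\to\PP^1$. So $\Gamma^2$ moves, that is,
\begin{equation}\label{moves}
[v_1,v_2]\notin T_1^++T_2^+
\end{equation}
for general $l_2$ in $\sC^2$. By Lemma \ref{l-pencil}, the hypersurfaces $\check\Gamma^2$ and $\check\Gamma^3$ are components of the general member of a pencil. Moreover, for $i\geq2$, the curve $\Gamma^i$ moves only if $x_i\in\tilde l_1$.

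The vertex $\Pi_3^\perp$ of $\check\Gamma^3$ consists of singular points, hence of base points. The duals of the conjugates of $\Gamma^2$ form an irreducible one-parameter family with exactly one member through a general point. They are therefore themselves the members of a linear pencil, with the same base locus. So every hyperplane containing $\Pi_3$ is tangent to $\Gamma^2$. By Bertini, $\Pi_3$ contains an affine tangent plane of $\Gamma^2$. Likewise $\Pi_2$ contains one of $\Gamma^3$, and both planes must be $\Pi_2\cap\Pi_3$. This gives points $p_2\in\sC^2$ and $p_3\in\sC^3$ with
\[
T_1^++T^+_{p_2}=T_1^++T^+_{p_3}=T^+_{p_2}\oplus T^+_{p_3}.
\]
Now fix $x$ and vary $l_1$. As $T_1^+\equiv T_{p_2}^+$ modulo $T_3$, Lemma \ref{l-disjoint} shows that $p_2$ varies too. So the images of $\sC^2$ and $\sC^3$ in $\bP(T_{X,x}/T_1)$ have infinitely many common tangent lines, and they coincide.

The normal bundle of $Y_1$ is trivial, so $T_1^\perp$ is a subspace of $M_{l_1}^*$ which is constant along $l_1$. We have just shown that $\check\Gamma^2$ and $\check\Gamma^3$ cut the same hypersurface on it. This hypersurface consists of base points, so it does not move. Thus the image of $\sC^2$ in $\bP(T_X/T_1)$ is constant along $l_1$. By \eqref{bott} we obtain $[v_1,v_2]\in T_1+T_2^+$.

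By \eqref{moves}, the projection of $\sC^1$ moves along the general line $l_2$. Hence $x_1\in\tilde l_2$, and the same argument gives $[v_1,v_2]\in T_1^++T_2$. As $T_1\cap T_2=0$, these two inclusions contradict \eqref{moves}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $T_X$ is big. If $\dim\sC_x=0$, a general minimal rational curve has trivial normal bundle, and $X\simeq V_5$ by \cite[Thm.1.1]{HL23}. If $\dim\sC_x=1$, we apply Proposition \ref{p-irred} and Theorem \ref{t-irred}.

Conversely, $T_X$ is big in case (1) by \cite[Thm.1.5]{HLS22}. The varieties (2)--(4) are homogeneous or symmetric, so \cite[Thm.1.2]{Liu23} applies. Case (5) is Lemma \ref{l-Xr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mukai}]
By Lemma \ref{l-genus8} and the discussion preceding it, only genus $7$ remains. There the VMRT is an elliptic curve, so $T_X$ is not big by Theorem \ref{main}.
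\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-index}]
By \cite[Thm.3.4]{FL24}, the hypotheses imply $A\cdot l\leq2$. If $A\cdot l=1$, then $-K_X\cdot l\leq3$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
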